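\documentclass[12pt]{article}

\usepackage{latexsym,amsfonts,amssymb,amsmath,hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{xmpl}[dfn]{Example}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cly}{\mathcal{Y}}
\newcommand{\fra}{\mathfrak{A}}
\newcommand{\frb}{\mathfrak{B}}
\newcommand{\frt}{\mathfrak{T}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Tor}{\mathrm{Tor}}

\title{Toeplitz algebras of affine semigroups are dual to toric varieties}
\author{Claude}
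\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Toeplitz algebra of a finitely generated subsemigroup $P$ of $\bbz^n$ is Poincar\'e dual, in equivariant bivariant $K$-theory, to the toric variety $\mathrm{Spec}\,\bbc[P]$. In particular, its $K$-theory is the locally finite $K$-homology of this variety. This extends Cuntz's computation in rank two to every rank, and it determines the $K$-theory of the Toeplitz algebra of every action of $P$ by automorphisms. For actions by arbitrary endomorphisms we obtain a spectral sequence, which is also valid for many non-abelian semigroups. Finally, we classify the Toeplitz algebras of finitely generated subsemigroups of $\bbz^n$ up to Morita equivalence.
\end{abstract}

\noindent {\bf AMS Classification No. :} {Primary 46L80; Secondary 19K35, 14M25, 46L55, 47B35.}
\tableofcontents

\section{Introduction}

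The Pimsner-Voiculescu sequence and the Connes-Thom isomorphism can both be read off from a Toeplitz extension. Khoshkam and Skandalis \cite{KS97} constructed these extensions for actions by endomorphisms. They showed that the Toeplitz algebra has the $K$-theory of the coefficient algebra when the semigroup is $\bbn$, and that its $K$-theory vanishes when the semigroup is $[0,\infty)$. Building on the groupoid approach of Muhly and Renault \cite{MR82}, Sundar \cite{Sun16} defined the Toeplitz algebra of an action of an Ore semigroup and began the computation of its $K$-theory. He found that the $K$-groups vanish for cones of positive matrices. With scalar coefficients, they also vanish for all symmetric cones \cite{Sun17} and for real polyhedral cones \cite{All11}. The $K$-theory in the discrete case is left aside in \cite{Sun16}.

For discrete semigroups, the main tool is the formula of Cuntz, Echterhoff and Li \cite{CEL13}. It requires an independence condition, which fails for the most classical Ore semigroups: a finitely generated subsemigroup of $\bbz^n$ without units satisfies it only if it is free. The Toeplitz algebras of these semigroups go back to the study of Toeplitz operators on the quarter plane and on other lattice cones (\cite{DH71}, \cite{PS91}). Cuntz \cite{Cun17} computed their $K$-theory for $n=2$, where torsion appears, and drew attention to their origin in toric geometry. To my knowledge, no general computation has been available for $n\geq 3$. For actions by endomorphisms, the answer is known for $\bbn^k$ \cite{Fle18} and for free semigroups \cite{Sun18}. For other subsemigroups of $\bbz^n$, the closest result is that of Hossain and Sundar \cite{HS25}, who proved that the $K$-groups are invariant under homotopies of the action.

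Here is the setting. Let $G$ be a countable group and let $P\subset G$ be a subsemigroup containing the identity $e$. An action of $P$ on a separable $C^*$-algebra $A$ is a homomorphism $\alpha:P\to End(A)$ with $\alpha_e=id$. Nothing else is assumed about the maps $\alpha_a$. For $x\in A$ and $g\in G$, define operators on $\ell^2(P)\otimes A$ by
\begin{align*}
\pi(x)(\delta_h\otimes y)&=\delta_h\otimes\alpha_h(x)y,\\
W_g(\delta_h\otimes y)&=1_P(hg)\,\delta_{hg}\otimes y.
\end{align*}
As in \cite{Sun16}, the Toeplitz algebra $\frt(A,P,\alpha)$ is the $C^*$-algebra generated by the operators $\pi(x)W_g$. For the trivial action on $\bbc$ we write $\frt(P)$. When $G$ is abelian and is generated by $P$, this is the reduced $C^*$-algebra of $P$.

An \emph{affine semigroup} is a finitely generated subsemigroup $P\ni 0$ of $G=\bbz^n$ with $P-P=G$. Its \emph{toric variety} $X_P$ is the space of unital homomorphisms from $P$ to the multiplicative semigroup $\bbc$, with the topology of pointwise convergence. The torus $T=\widehat G$ acts on $X_P$ by multiplication. The variety is usually singular, and we do not assume that it is normal.

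Our main result (Thm. \ref{main}) is that \emph{$\frt(P)$ and $C_0(X_P)$ are dual to each other in $T$-equivariant $E$-theory, for every affine semigroup $P$}. It has the following consequences.
\begin{enumerate}
\item[(1)] The $K$-theory of the Toeplitz algebra is the locally finite $K$-homology of the variety:
\[
K_i(\frt(P))\cong K_i^{lf}(X_P):=KK_i(C_0(X_P),\bbc).
\]
\item[(2)] If $P$ acts on $A$ by automorphisms, then
\[
K_i(\frt(A,P,\alpha))\cong E_i^T(C_0(X_P),A\rtimes_\alpha G).
\]
\item[(3)] The ideals of $\frt(P)$ defined by the faces of $P$ are dual to the corresponding subvarieties of $X_P$. All the index maps between the resulting subquotients become boundary maps in $K$-homology.
\end{enumerate}
Thus algebraic geometry becomes available for computations. For example, let $P$ be the set of lattice points in the cone over a smooth $d$-dimensional lattice polytope. The hard Lefschetz theorem shows that $K_1(\frt(P))$ is free of rank $h_{\lfloor d/2\rfloor}-1$, where $(h_j)$ is the $h$-vector of the polytope. In the rank two case treated by Cuntz, $K_1$ vanishes.

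The idea of the proof is as follows. Let $C$ be the real cone spanned by $P$. A function on $C\times T$ is the symbol of a semiclassical family of compact operators on $\ell^2(P)$, as in Connes and Higson \cite{CH90}. Because of the boundary of $P$, such a family need not commute asymptotically with $\frt(P)$. Now $X_P$ is a quotient of $C\times T$, and we show that the family does commute asymptotically with $\frt(P)$ when its symbol descends to $X_P$. This gives the pairing. We prove that it is a duality one stratum at a time, a strategy used by Debord and Lescure \cite{DL09} for stratified pseudomanifolds.

For actions which are not invertible, we obtain a spectral sequence rather than a closed formula (Thm. \ref{spectral}):
\[
\Tor_p^{\bbz[P]}(\clh_P,K_q(A))\Longrightarrow K_{p+q}(\frt(A,P,\alpha)).
\]
For affine $P$, the module $\clh_P$ is generated by the characteristic functions of the faces. The spectral sequence exists for every finitely aligned subsemigroup, Ore or not, of a torsion-free group satisfying the Baum-Connes conjecture with coefficients. It extends the theorem of Khoshkam and Skandalis on $\bbn$ to all quasi-lattice orders on such groups. It also shows that, among affine semigroups without units, their theorem holds only for $\bbn^n$. Lastly, we prove that $\frt(P)$ and $\frt(Q)$ are Morita equivalent exactly when the affine semigroups $P$ and $Q$ have isomorphic seminormalisations (Thm. \ref{morita}).

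Section 2 contains what we need about duality. In Section 3, we write the Toeplitz algebra as a corner of a crossed product. Section 4 describes the ideals and the subvarieties attached to the faces of an affine semigroup.

The duality theorem is proved in Section 5. The $K$-groups are computed in Section 6, and the classification is carried out in Section 7. We work out examples in Section 8.

\section{Duality in equivariant $E$-theory}

The material in this section is essentially known. Our references for $E$-theory are \cite{CH90} and \cite{GHT00}. Let $T$ be a torus. By a $T$-algebra we mean a separable $C^*$-algebra with a continuous action of $T$. Tensor products are maximal. For a $C^*$-algebra $B$, put
\[
\fra(B):=C_b([1,\infty),B)/C_0([1,\infty),B).
\]
An equivariant $*$-homomorphism $A\to\fra(B)$ defines a class in $E^T(A,B)$. The inclusion of a full invariant corner is invertible in $E^T$. For a non-zero separable $T$-Hilbert space $H$, we identify $\clk(H)$ with $\bbc$ through the Morita equivalence $H$. An equivariant extension $0\to I\to A\to A/I\to0$ has a natural connecting class in $E_1^T(A/I,I)$, and it gives six-term exact sequences in both variables. When there is no group and $A$ is nuclear, $E(A,B)=KK(A,B)$.

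\begin{dfn}
A class $\Delta\in E^T(A\otimes B,\bbc)$ is called a duality between $A$ and $B$ if, for all $T$-algebras $A_1$ and $A_2$, the map
\begin{equation}\label{dualitymap}
E_*^T(A_1,A_2\otimes A)\to E_*^T(A_1\otimes B,A_2),\qquad y\mapsto(1_{A_2}\otimes\Delta)\circ(y\otimes1_B)
\end{equation}
is bijective.
\end{dfn}

Equivalently, there is a class in $E^T(\bbc,B\otimes A)$ which together with $\Delta$ satisfies the two unit-counit identities. Hence the notion is symmetric in $A$ and $B$. It is preserved by tensor products, by restriction along a homomorphism of tori, and by composition with invertible classes in either variable.

We use one case of Kasparov's Poincar\'e duality for closed spin$^c$ manifolds (\cite[Section 4]{Kas88}, see also \cite{EEK08}). Let the circle $\bbt$ act on itself by rotations, and let $\tau\in E^{\bbt}(C_0(0,\infty)\otimes C(\bbt),\bbc)$ be the connecting class of the Toeplitz extension. Up to sign, this is the class of the Dirac operator. Then \emph{the composition of $\tau$ with the multiplication map}
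\[
C(\bbt)\otimes\big(C_0(0,\infty)\otimes C(\bbt)\big)\to C_0(0,\infty)\otimes C(\bbt)
\]
\emph{is a duality}.

Let $\Lambda$ be a subgroup of $\bbz^n$ and let $T=\widehat{\bbz^n}$. For $m\in\Lambda$, let $U_m$ be the translation $\delta_h\mapsto\delta_{h+m}$ of $\ell^2(\Lambda)$. The torus acts on $\ell^2(\Lambda)$ by $z\cdot\delta_h=z(h)\delta_h$, and so on $C^*(\Lambda)$ by $z\cdot U_m=z(m)U_m$. For $\phi\in C_0(\bbr\Lambda)$ and $t\geq1$, let $\phi_t$ be the operator of multiplication by $h\mapsto\phi(h/t)$. It is compact and norm continuous in $t$. Since $\phi$ is uniformly continuous,
\begin{equation}\label{commutator}
\lim_{t\to\infty}||\phi_tU_m-U_m\phi_t||=0.
\end{equation}

\begin{lmma}\label{lattice}
Let $O\subset\bbr\Lambda$ be a non-empty open convex set. The homomorphism
\begin{gather*}
\Psi:C^*(\Lambda)\otimes\big(C_0(O)\otimes C^*(\Lambda)\big)\to\fra(\clk(\ell^2(\Lambda))),\\
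\Psi(U_k\otimes\phi\otimes U_m)=(\phi_tU_{k+m})_t,
\end{gather*}
defines a duality between $C^*(\Lambda)$ and $C_0(O)\otimes C^*(\Lambda)$.
\end{lmma}
\textit{Proof.} The homomorphism exists by (\ref{commutator}), and it is equivariant. The inclusion $C_0(O)\to C_0(\bbr\Lambda)$ is induced by a map of degree one between spheres, so it is a homotopy equivalence. Thus the truth of the statement does not depend on $O$.

Choose a basis of $\Lambda$ and let $O$ be the open positive orthant. Then $\Psi$ is a tensor product of copies of the homomorphism for $\Lambda=\bbz$ and $O=(0,\infty)$, each restricted along a character $T\to\bbt$. In that case $\Psi$ is multiplication followed by $\phi\otimes U_m\mapsto(\phi_tU_m)_t$. The latter is the Connes-Higson construction for the Toeplitz extension, performed with the invariant quasicentral approximate unit $h\mapsto e^{-h/t}$ on $\ell^2(\bbn)$. So it represents $\pm\tau$. \hfill $\Box$

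\medskip
The next lemma is the inductive step; compare \cite{DL09}.

\begin{lmma}\label{extension}
Let $A$ and $B$ be nuclear $T$-algebras with invariant ideals $I$ and $J$. Let $\Phi:A\otimes B\to\fra(\clk(H))$ be an equivariant homomorphism which vanishes on $I\otimes J$. Let $\Delta$ be its class, and let
\[
\Delta_1\in E^T(I\otimes B/J,\bbc),\qquad\Delta_2\in E^T(A/I\otimes J,\bbc)
\]
be the classes that it induces. The maps (\ref{dualitymap}) for $\Delta_1$, $\Delta$ and $\Delta_2$ intertwine the six-term sequences of $I\subset A$ and $J\subset B$ up to sign. If $\Delta_1$ and $\Delta_2$ are dualities, then so is $\Delta$.
\end{lmma}
\textit{Proof.} The squares that involve inclusions and quotient maps commute by the definition of $\Delta_1$ and $\Delta_2$. Let $\partial_A$ and $\partial_B$ be the two connecting classes. The homomorphism $\Phi$ factors through $N=(A\otimes B)/(I\otimes J)$, and there is an extension
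\[
0\to(I\otimes B/J)\oplus(A/I\otimes J)\to N\to A/I\otimes B/J\to0.
\]
Dividing $N$ by the second summand of the ideal gives $A\otimes B/J$, and dividing it by the first gives $A/I\otimes B$. By naturality, the connecting class of this extension has components $\partial_A\otimes1$ and $1\otimes\partial_B$. Its composition with the inclusion of the ideal in $N$ is zero. Composing further with $\Phi$, we get
\[
\Delta_1\circ(\partial_A\otimes1)+\Delta_2\circ(1\otimes\partial_B)=0.
\]
This says that the remaining squares commute up to sign. The last assertion follows from the five lemma. \hfill $\Box$

\section{The Toeplitz algebra as a corner}

In this section, $G$ is any countable group and $P\ni e$ is a subsemigroup. We assume that $P$ is \emph{finitely aligned} in $G$: for $g,h\in G$, the set $Pg\cap Ph$ is a finite, possibly empty, union of sets of the form $Pk$. The crossed product picture below goes back to \cite{KS97}, \cite{Sun16} and \cite{Sun18}. We derive it in a form suited to $K$-theory.

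Call a subset of $G$ \emph{constructible} if it lies in the ring of sets generated by $\{Pg:g\in G\}$. Let $\clc\subset\ell^\infty(G)$ be the closed span of the characteristic functions of constructible sets. For Ore semigroups, this is the algebra $C_0(\widetilde\Omega)$ of \cite{Sun16}. A \emph{cell} is a constructible set $Y$ together with a point $k$ such that $k\in Y\subset Pk$.

\begin{lmma}\label{cells}
Every constructible set is a finite disjoint union of cells.
\end{lmma}
\textit{Proof.} A constructible set is a finite disjoint union of sets $I\setminus J$, where $I$ is a finite intersection and $J$ is a finite union of translates $Pg$. Write $I=Pk_1\cup\dots\cup Pk_s$. Then $I\setminus J$ is the disjoint union of the sets $Pk_l\setminus J_l$, where $J_l=J\cup Pk_1\cup\dots\cup Pk_{l-1}$. Since $PJ_l\subset J_l$, the set $Pk_l\setminus J_l$ is either empty or contains $k_l$. \hfill $\Box$

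\medskip
Let $\alpha$ be an action of $P$ on $A$. For $g\in G$, define a homomorphism $j_g:A\to\ell^\infty(G,A)$ by
\[
j_g(x)(h)=\begin{cases}\alpha_{hg^{-1}}(x)&\text{if }h\in Pg,\\0&\text{otherwise.}\end{cases}
\]
For a finite family $\cly=\{(Y_i,k_i)\}$ of disjoint cells, put
\begin{equation}\label{DY}
D_\cly:=\Big\{\sum_i1_{Y_i}\,j_{k_i}(x_i):x_i\in A\Big\}.
\end{equation}
Evaluation at the points $k_i$ is an isomorphism of $D_\cly$ onto $\bigoplus_iA$. If $k'\in Pk$, then $j_k(x)$ and $j_{k'}(\alpha_{k'k^{-1}}(x))$ agree on $Pk'$. Therefore $D_\cly\subset D_{\cly'}$ whenever each set in $\cly$ is a union of sets in $\cly'$. By Lemma \ref{cells}, the algebras $D_\cly$ form a directed family. Let $D$ be the closure of their union. It contains every $j_g(A)$, and it is stable under right translations and under multiplication by $\clc$.

Let $D$ act on $\ell^2(G)\otimes A$ by multiplication, and put $U_g(\delta_h\otimes y)=\delta_{hg}\otimes y$. The closed span of the operators $dU_g$ is the reduced crossed product $D\rtimes_{red}G$, because taking the diagonal is a faithful conditional expectation onto $D$.

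\begin{ppsn}\label{corner}
The algebra $\frt(A,P,\alpha)$ is the full corner $1_P(D\rtimes_{red}G)1_P$.
\end{ppsn}
\textit{Proof.} Write $\frt=\frt(A,P,\alpha)$. As $\pi(x)=j_e(x)$ and $W_g=1_PU_g1_P$, the algebra $\frt$ lies in the corner. The projection $W_gW_g^*=1_{P\cap Pg}$ commutes with $\pi(A)$, and $W_gW_h=W_gW_g^*W_{hg}$. Hence
\begin{align*}
\pi(x_1x_2x_3)W_gW_h&=\big(\pi(x_1)W_g\big)\big(\pi(x_2^*)W_g\big)^*\big(\pi(x_3)W_{hg}\big),\\
W_h\pi(x_1x_2)W_g&=\big(\pi(x_1^*)W_{h^{-1}}\big)^*\big(\pi(x_2)W_g\big).
\end{align*}
So each $W_h$ is a multiplier of $\frt$, and the same follows for $1_Y$ when $Y\subset P$ is constructible. The corner is the closed span of the elements
\[
1_Y\,j_k(x)W_g=1_YW_k\pi(x)W_k^*W_g,
\]
where $(Y,k)$ is a cell contained in $P$. These belong to $\frt$. The corner is full because $j_k(x)=U_k\pi(x)U_k^*$ for every $k\in G$. \hfill $\Box$

\section{Faces, ideals and the toric variety}

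In this section and the next, $P\subset G=\bbz^n$ is an affine semigroup with generators $p_1,\dots,p_r$, and $C=\bbr_+P$. A \emph{face} of $P$ is a subsemigroup $F\ni0$ such that $a,b\in P$ and $a+b\in F$ imply $a,b\in F$. Put $G_F=F-F$ and $C_F=\bbr_+F$. Let $C_F^\circ$ be the interior of $C_F$ in its linear span $\bbr F$, and let $a_F$ be the sum of the generators which lie in $F$. A set $I\subset G$ is called an \emph{ideal} if $I+P\subset I$. We use the following standard facts; see \cite[Chapter 2]{BG09}.
\begin{enumerate}
\item[(F1)] The map $F\mapsto C_F$ is a bijection onto the set of faces of the cone $C$, and $F=P\cap\bbr F$. The face $F$ is generated by the $p_i$ that it contains, so $G_F=F-\bbn a_F$. There is a linear form $\nu_F$, integral on $G$, which is zero on $F$ and positive on $P\setminus F$.
\item[(F2)] (Dickson's lemma) The ideals contained in a given translate of $P$ satisfy the ascending chain condition. So each is a finite union of translates of $P$, and $P$ is finitely aligned.
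\item[(F3)] There exists $c_F\in F$ such that $c_F+(C_F\cap G_F)\subset F$.
\end{enumerate}
The equality $F=P\setminus\bigcup_{p_i\notin F}(p_i+P)$ shows that faces are constructible. The following lemma is the prime filtration of commutative algebra.

\begin{lmma}\label{prime}
Every constructible set is a finite disjoint union of translates of faces.
\end{lmma}
\textit{Proof.} It suffices to treat $I\setminus J$, where $J\subsetneq I$ are ideals contained in a translate of $P$. Among the ideals $N_y=\{a\in P:y+a\in J\}$, with $y\in I\setminus J$, choose a maximal one, and put $F=P\setminus N_y$. If $a\in F$, then $y+a\in I\setminus J$ and $N_{y+a}\supset N_y$. Thus $N_{y+a}=N_y$, which gives $a+F\subset F$. Hence $F$ is a face. The ideal $J\cup(y+P)$ is the disjoint union of $J$ and $y+F$. Replace $J$ by this ideal and repeat. By (F2), we reach $I$ after finitely many steps. \hfill $\Box$

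\medskip
In particular, $\clc$ is the closed span of the functions $1_{g+F}$. Fix a face $F$. We claim that the formula
\[
\sigma_F(\psi)(g+G_F):=\lim_{k\to\infty}\psi(g+ka_F)
\]
defines a $G$-equivariant homomorphism $\sigma_F:\clc\to\ell^\infty(G/G_F)$, and that
\begin{equation}\label{sigma}
\sigma_F(1_{h+F'})=\begin{cases}1_{(h+F'+G_F)/G_F}&\text{if }F\subset F',\\0&\text{otherwise.}\end{cases}
\end{equation}
It is enough to compute the limit for $\psi=1_{h+F'}$. If $F\subset F'$, the sequence is increasing, and its limit is as stated because $G_F=F-\bbn a_F$. Otherwise $\nu_{F'}(a_F)>0$, and the sequence is eventually zero.

A set $\clf$ of faces is called \emph{hereditary} if it contains all the faces of each of its members. For such a set, let $\clc_\clf$ be the closed span of $\{1_{g+F}:g\in G,F\in\clf\}$. An inclusion $g'+F'\subset g+F$ forces $F'\subset F$. So by Lemma \ref{prime}, $\clc_\clf$ is a $G$-invariant ideal of $\clc$.

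\begin{lmma}\label{series}
Let $F$ be a maximal element of a hereditary set $\clf$, and let $\clf'=\clf\setminus\{F\}$. Then $\sigma_F$ induces an isomorphism $\clc_\clf/\clc_{\clf'}\cong c_0(G/G_F)$, which sends $1_{g+F}$ to $\delta_{g+G_F}$.
\end{lmma}
\textit{Proof.} By (\ref{sigma}), we only have to prove injectivity. Let $a\in F$. The set $F\setminus(a+F)$ contains no translate of $F$, since $g+F\subset F$ implies $g+a\in a+F$. By Lemma \ref{prime}, $1_F-1_{a+F}\in\clc_{\clf'}$. Hence the class of $1_{g+F}$ in the quotient depends only on the coset $g+G_F$. These classes are mutually orthogonal projections with dense span, and none of them is killed by $\sigma_F$. \hfill $\Box$

\medskip
Put $\frb=\clc\rtimes G$ and $\frb_\clf=\clc_\clf\rtimes G$, acting on $\ell^2(G)$. Then $\frb_\clf$ is the ideal of $\frb$ generated by $\{1_F:F\in\clf\}$. By Proposition \ref{corner}, $\frt(P)=1_P\frb1_P$, and $\frt_\clf:=1_P\frb_\clf1_P$ is the ideal of $\frt(P)$ generated by the same projections. All these algebras are nuclear. The torus $T$ acts on them by $z\cdot(\psi U_m)=z(m)\psi U_m$. The composition series given by Lemma \ref{series} is the discrete counterpart of the one in \cite{MR82}; for rank two, see \cite{Cun17}.

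We turn to the variety $X=X_P$. For $\xi\in X$, the set $\{p\in P:\xi(p)\neq0\}$ is a face. Let $O_F$ be the set of $\xi$ for which this face is $F$, and put $X_\clf=\bigcup_{F\in\clf}O_F$. The following description of $X$ is well known.

\begin{lmma}\label{moment}
There is a proper continuous $T$-equivariant surjection $q:C\times T\to X$ which maps $C_F^\circ\times T$ onto $O_F$. For $x\in C_F^\circ$, we have $q(x,z)=q(x',z')$ if and only if $x=x'$ and $z|_{G_F}=z'|_{G_F}$.
\end{lmma}
\textit{Proof.} Let $X_+$ be the set of non-negative elements of $X$. Define $\mu:X_+\to C$ by $\mu(\xi)=\sum_i\xi(p_i)p_i$. The points of $X_+\cap O_F$ are given on $F$ by $\xi=e^{\ell}$, where $\ell$ is a linear form on $\bbr F$. By the convexity theorem in \cite[Section 4.2]{Ful93}, the map $\ell\mapsto\sum_{p_i\in F}e^{\ell(p_i)}p_i$ is a bijection onto $C_F^\circ$. Thus $\mu$ is a continuous bijection.

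To see that $\mu$ is proper, let $\eta(s)=s\log s-s$. Let $\xi$ be as above, and suppose that $\mu(\xi)=\sum_is_ip_i$ with $s_i\geq0$. Then $s_i=0$ for $p_i\notin F$. Since $\eta$ is convex,
\[
\sum_i\eta(s_i)-\sum_i\eta(\xi(p_i))\geq\sum_{p_i\in F}\ell(p_i)\big(s_i-\xi(p_i)\big)=0.
\]
If $\mu(\xi)$ stays in a bounded set, then by Carath\'eodory's theorem the $s_i$ can be chosen bounded. As $\eta$ is bounded below and tends to infinity, the numbers $\xi(p_i)$ stay bounded as well. So $\mu$ is a homeomorphism.

Put $q(x,z)=z\,\mu^{-1}(x)$. For $\xi\in O_F$, the function $\xi/|\xi|$ on $F$ extends uniquely to a character of $G_F$, and this extends to a character of $G$. The assertions follow. \hfill $\Box$

\medskip
Hence $X_\clf$ is closed when $\clf$ is hereditary, and $O_F=C_F^\circ\times\widehat{G_F}$. We identify $C_0(X)$ with the algebra of those $f\in C_0(C\times T)$ for which $f(x,z)$ depends only on $x$ and $z|_{G_F}$ whenever $x\in C_F^\circ$. We write $e_m(z)=z(m)$, and we let $T$ act so that $z\cdot(\phi\otimes e_m)=z(m)\,\phi\otimes e_m$.

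\section{The duality theorem}

The link between $\frt(P)$ and $X$ comes from the following observation. Far out in the direction of a face $F$, the set $P$ is invariant under $G_F$.

\begin{lmma}\label{far}
Let $h_k\in P$ and $t_k\to\infty$, and suppose that $h_k/t_k\to x\in C_F^\circ$. If $m\in G_F$, then $h_k+m\in P$ for all large $k$.
\end{lmma}
\textit{Proof.} Write $h_k=h_k'+h_k''$, where $h_k'\in F$ and $h_k''$ is a sum of generators outside $F$. The number of terms in this sum is at most $\nu_F(h_k)$, and $\nu_F(h_k)/t_k\to\nu_F(x)=0$. Therefore $h_k'/t_k\to x$. The vectors $(h_k'+m-c_F)/t_k$ lie in $\bbr F$ and also converge to $x$. So $h_k'+m-c_F\in C_F\cap G_F$ for large $k$. By (F3), $h_k'+m\in F$, and then $h_k+m\in P$. \hfill $\Box$

\medskip
Write $\clk=\clk(\ell^2(G))$. By (\ref{commutator}), there is an equivariant homomorphism
\[
\Op:C_0(\bbr^n\times T)\to\fra(\clk),\qquad\Op(\phi\otimes e_m)=(\phi_tU_m)_t.
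\]
Elements of $\frb$, regarded as constant functions of $t$, are multipliers of $\fra(\clk)$.

\begin{ppsn}\label{pairing}
There is an equivariant homomorphism
\[
\Phi:\frb\otimes C_0(X)\to\fra(\clk),\qquad\Phi(b\otimes f)=b\,\Op(\widetilde f),
\]
where $\widetilde f\in C_0(\bbr^n\times T)$ is any extension of $f$. For every hereditary set $\clf$, it vanishes on $\frb_\clf\otimes C_0(X\setminus X_\clf)$.
\end{ppsn}
\textit{Proof.} Let $R$ be the algebra of functions in $C_0(\bbr^n\times T)$ whose restriction to $C\times T$ lies in $C_0(X)$. By Tietze's theorem, restriction maps $R$ onto $C_0(X)$. Being $T$-invariant, $R$ is the closed span of its homogeneous elements. These are the functions $\phi\otimes e_m$ such that
\begin{equation}\label{support}
x\in C_F^\circ\ \text{ and }\ \phi(x)\neq0\quad\Longrightarrow\quad m\in G_F.
\end{equation}

\textit{Claim:} $\Op(R)$ commutes with $\frb$.

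By (\ref{commutator}), $\Op(R)$ commutes with every $U_g$. So it is enough to consider $1_P$. For $\phi\otimes e_m\in R$, we have
\[
1_P\,\phi_tU_m-\phi_tU_m1_P=\phi_t\,(1_P-1_{m+P})\,U_m.
\]
Suppose that this does not tend to zero. Then there are $\epsilon>0$, $t_k\to\infty$ and $h_k\in G$ such that $|\phi(h_k/t_k)|\geq\epsilon$ and exactly one of $h_k$ and $h_k-m$ lies in $P$. After passing to a subsequence, we may assume that it is always the same one, and that $h_k/t_k$ converges to some $x$. Then $x\in C$ and $\phi(x)\neq0$. Let $F$ be the face with $x\in C_F^\circ$. By (\ref{support}), $\pm m\in G_F$. Lemma \ref{far} now shows that both $h_k$ and $h_k-m$ lie in $P$ for large $k$. This contradiction proves the claim.

We obtain a homomorphism $\frb\otimes R\to\fra(\clk)$. Suppose that $f\in R$ vanishes on $C_F\times T$. Then $f$ is a limit of sums of functions $\phi\otimes e_m$ with $\phi|_{C_F}=0$, and for these $1_F\phi_t=0$. Thus $1_F\Op(f)=0$. By the claim, $\Op(f)$ annihilates the whole ideal of $\frb$ generated by $1_F$. For $F=P$, this shows that the homomorphism descends to $\frb\otimes C_0(X)$. Letting $F$ run over $\clf$ gives the last assertion. \hfill $\Box$

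\medskip
Let $\clf'\subset\clf$ be hereditary. The restriction of $\Phi$ to $\frb_\clf\otimes C_0(X\setminus X_{\clf'})$ vanishes on $\frb_{\clf'}\otimes C_0(X\setminus X_{\clf'})$ and on $\frb_\clf\otimes C_0(X\setminus X_\clf)$. So it induces a homomorphism
\[
\Phi_{\clf,\clf'}:(\frb_\clf/\frb_{\clf'})\otimes C_0(X_\clf\setminus X_{\clf'})\to\fra(\clk).
\]

\begin{ppsn}\label{stratum}
If $\clf\setminus\clf'$ consists of a single face $F$, then $\Phi_{\clf,\clf'}$ defines a duality.
\end{ppsn}
\textit{Proof.} The face $F$ is maximal in $\clf$. By Lemma \ref{series},
\[
\frb_\clf/\frb_{\clf'}=c_0(G/G_F)\rtimes G.
\]
The class of $1_F$ is a full $T$-invariant projection in this algebra. Its corner is $C^*(G_F)$, where $U_k$ corresponds to the class of $1_FU_k$. On the other side,
\[
C_0(X_\clf\setminus X_{\clf'})=C_0(O_F)=C_0(C_F^\circ)\otimes C^*(G_F).
\]

Let $k,m\in G_F$ and $\phi\in C_c(C_F^\circ)$, and extend $\phi$ by zero to $\bbr F$. Lift $\phi\otimes e_m$ to a homogeneous element of $C_0(X\setminus X_{\clf'})$, and then to an element $\widetilde\phi\otimes e_m$ of $R$. The proper faces of $F$ belong to $\clf'$, so $\widetilde\phi=\phi$ on $C_F$. By (\ref{commutator}),
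\[
\Phi_{\clf,\clf'}(1_FU_k\otimes\phi\otimes e_m)=(1_FU_k\widetilde\phi_tU_m)_t=(1_F\phi_tU_{k+m})_t.
\]
The support of $\phi$ is compact in $C_F^\circ$. So for large $t$, every $h\in G_F$ with $\phi(h/t)\neq0$ satisfies $h-c_F\in C_F$, and hence lies in $F$ by (F3). We may therefore replace $1_F$ by $1_{G_F}$ in the last expression.

Thus the restriction of $\Phi_{\clf,\clf'}$ to the corner is the homomorphism $\Psi$ of Lemma \ref{lattice}, for $\Lambda=G_F$ and $O=C_F^\circ$, followed by the inclusion $\clk(\ell^2(G_F))\subset\clk$. Inclusions of full invariant corners are invertible in $E^T$, and the proposition follows. \hfill $\Box$

\begin{thm}\label{main}
Let $P$ be an affine semigroup.
\begin{enumerate}
\item[(1)] The homomorphism $\Phi$ defines a duality in $E^T$ between $\frt(P)$ and $C_0(X_P)$.
\item[(2)] More generally, it defines a duality between $\frt_\clf/\frt_{\clf'}$ and $C_0(X_\clf\setminus X_{\clf'})$ for all hereditary sets $\clf'\subset\clf$.
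\item[(3)] For hereditary sets $\clf'\subset\clf''\subset\clf$, these dualities identify, up to sign, the six-term sequences of the ideals $\frt_{\clf''}/\frt_{\clf'}\subset\frt_\clf/\frt_{\clf'}$ and $C_0(X_\clf\setminus X_{\clf''})\subset C_0(X_\clf\setminus X_{\clf'})$.
\end{enumerate}
\end{thm}
\textit{Proof.} Each algebra $\frt_\clf/\frt_{\clf'}$ is a full invariant corner of $\frb_\clf/\frb_{\clf'}$, so we may work with the latter. Given $\clf'\subset\clf''\subset\clf$, put
\begin{align*}
A&=\frb_\clf/\frb_{\clf'},&I&=\frb_{\clf''}/\frb_{\clf'},\\
B&=C_0(X_\clf\setminus X_{\clf'}),&J&=C_0(X_\clf\setminus X_{\clf''}).
\end{align*}
By Proposition \ref{pairing}, $\Phi_{\clf,\clf'}$ vanishes on $I\otimes J$. The homomorphisms that it induces on $I\otimes B/J$ and $A/I\otimes J$ are $\Phi_{\clf'',\clf'}$ and $\Phi_{\clf,\clf''}$. So Lemma \ref{extension} gives the compatibility in (3).

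We prove (2) by induction on the number of faces in $\clf\setminus\clf'$. The case of one face is Proposition \ref{stratum}. If there are more, let $\clf''$ be obtained from $\clf$ by removing a maximal element of $\clf\setminus\clf'$, and apply the last assertion of Lemma \ref{extension}. Statement (1) is the case where $\clf'$ is empty and $\clf$ contains every face. \hfill $\Box$

\section{$K$-group computations}

\subsection{Actions by automorphisms}

\begin{thm}\label{Kgroups}
Let $P$ be an affine semigroup.
\begin{enumerate}
\item[(1)] We have $K_i(\frt(P))\cong K_i^{lf}(X_P)$ and $KK_i(\frt(P),\bbc)\cong K_i(C_0(X_P))$. Likewise $K_i(\frt_\clf/\frt_{\clf'})\cong K_i^{lf}(X_\clf\setminus X_{\clf'})$, and the index maps correspond, up to sign, to the boundary maps in $K$-homology.
\item[(2)] Let $P$ act on $A$ by automorphisms, and extend the action $\alpha$ to $G$. Give $A\rtimes_\alpha G$ the dual action. Then
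\[
K_i(\frt(A,P,\alpha))\cong E_i^T(C_0(X_P),A\rtimes_\alpha G).
\]
\end{enumerate}
\end{thm}
\textit{Proof.} For (1), forget the action of $T$ in Theorem \ref{main} and take $A_1=A_2=\bbc$ in (\ref{dualitymap}). The second isomorphism uses the symmetry of dualities.

For (2), let $B=A\rtimes_\alpha G$. Let $u_g$ be its canonical unitary multipliers, with $z\cdot u_g=z(g)u_g$. By duality and the Green-Julg theorem,
\[
E_i^T(C_0(X_P),B)\cong E_i^T(\bbc,B\otimes\frb)\cong K_i((B\otimes\frb)\rtimes T).
\]
The multipliers $u_g\otimes1$ show that the action on $B\otimes\frb$ is a dual action. By Takai duality, the last crossed product is Morita equivalent to the fixed point algebra. This is the closed span of the elements $xu_{-g}\otimes\psi U_g$. In other words, it is $(A\otimes\clc)\rtimes G$, where $g$ acts by $\alpha_{-g}$ on $A$ and by translation on $\clc$. The map which sends $x\otimes\psi$ to the function $h\mapsto\psi(h)\alpha_h(x)$ is an equivariant isomorphism of $A\otimes\clc$ onto the algebra $D$ of Section 3. Now apply Proposition \ref{corner}. \hfill $\Box$

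\medskip
We say that $P$ is \emph{pointed} if $n\geq1$ and $P\cap-P=\{0\}$. In that case $\{0\}$ is a face, and $O_{\{0\}}$ is a single point, the vertex. By Lemma \ref{moment}, $X_P$ is the open cone over its \emph{link}
\[
L_P:=q\big(\{x\in C:\nu_{\{0\}}(x)=1\}\times T\big).
\]
The link is compact and semialgebraic, so it is a finite polyhedron.

\begin{crlre}\label{link}
If $P$ is pointed, then
\[
K_0(\frt(P))\cong K_1(L_P),\qquad K_1(\frt(P))\cong\widetilde K_0(L_P),
\]
where the groups on the right are topological $K$-homology groups.
\end{crlre}
\textit{Proof.} The complement of the vertex is $L_P\times(0,\infty)$. The six-term sequence of the vertex reads
\[
0\to K_1^{lf}(X_P)\to K_0(L_P)\to\bbz\to K_0^{lf}(X_P)\to K_1(L_P)\to0.
\]
The map to $\bbz$ is induced by collapsing $L_P$ to a point, so it is onto. \hfill $\Box$

\subsection{Actions by endomorphisms}

We return to a finitely aligned subsemigroup $P$ of a countable group $G$. Let $\clh_P$ be the additive group generated by the characteristic functions of the constructible subsets of $P$. It is a right $\bbz[P]$-module, with $1_Y\cdot a=1_{Ya}$. If $P$ is affine, Lemma \ref{prime} shows that it is generated by the finitely many functions $1_F$. An action of $P$ on $A$ makes $K_q(A)$ a left $\bbz[P]$-module.

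Recall the following fact (\cite[Section 6]{Kas88}, \cite{Mey08}). If $G$ is torsion-free and satisfies the Baum-Connes conjecture with coefficients, then for each separable $G$-algebra $D$ there is a natural spectral sequence
\begin{equation}\label{kasparov}
E^2_{pq}=H_p(G,K_q(D))\Longrightarrow K_{p+q}(D\rtimes_{red}G),
\end{equation}
whose edge map is induced by the inclusion of $D$. This applies to $G=\bbz^n$.

\begin{thm}\label{spectral}
Let $G$ be a countable torsion-free group satisfying the Baum-Connes conjecture with coefficients, and let $P$ be finitely aligned in $G$. For every action $\alpha$ of $P$ on a separable $C^*$-algebra $A$, there is a natural spectral sequence
\[
E^2_{pq}=\Tor_p^{\bbz[P]}(\clh_P,K_q(A))\Longrightarrow K_{p+q}(\frt(A,P,\alpha)).
\]
Its edge map sends $1_P\otimes y$ to $\pi_*(y)$.
\end{thm}
\textit{Proof.} By Proposition \ref{corner}, we only need to identify the $E^2$-term of (\ref{kasparov}) for the algebra $D$ of Section 3.

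Let $M$ be a left $\bbz[P]$-module. The formulas for $j_g$ and for $D_\cly$ in (\ref{DY}) make sense with $M$ in place of $A$. They define a directed family of groups $\cld_\cly(M)\cong\bigoplus_iM$ of $M$-valued functions on $G$. The union $\cld(M)$ is a $G$-module under translation. The functor $\cld$ is exact and commutes with direct sums, since each $\cld_\cly$ has these properties. Evaluation at the points of $G$ maps $K_q(D_\cly)$ isomorphically onto $\cld_\cly(K_q(A))$. By the continuity of $K$-theory,
\[
K_q(D)\cong\cld(K_q(A))
\]
as $G$-modules.

Let $Y\subset P$ be constructible, $a\in P$ and $y\in M$. Then $1_{Ya}\,j_e(y)=1_{Ya}\,j_a(ay)$ is a translate of $1_Y\,j_e(ay)$. Hence $\psi\otimes y\mapsto\psi j_e(y)$ defines a natural map to the coinvariants,
\begin{equation}\label{coinvariants}
\clh_P\otimes_{\bbz[P]}M\to\cld(M)_G.
\end{equation}

Now take $M=\bbz[P]$. For $g\in G$, let $\clh_Pg$ be the group of translates by $g$ of the functions in $\clh_P$. We claim that
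\[
\cld(\bbz[P])=\bigoplus_{g\in G}(\clh_Pg)\,j_g(1).
\]
For a fixed $h$, the non-zero values $j_g(1)(h)=hg^{-1}$ are distinct basis vectors of $\bbz[P]$. So the sum is direct and each summand is a copy of $\clh_P$. For a cell $(Y,k)$ and $a\in P$, we have $Y\subset Pa^{-1}k$ and $1_Y\,j_k(a)=1_Y\,j_{a^{-1}k}(1)$. So the sum is everything.

The group $G$ permutes the summands freely and transitively. It follows that, for every free module $M$, the higher homology of $\cld(M)$ vanishes and (\ref{coinvariants}) is bijective. Applying $\cld$ to a free resolution of an arbitrary module $M$, we obtain $H_p(G,\cld(M))\cong\Tor_p^{\bbz[P]}(\clh_P,M)$. \hfill $\Box$

\begin{rmrk}\rm
By naturality, an equivariant homomorphism which is an isomorphism in $K$-theory induces an isomorphism between the $K$-groups of the Toeplitz algebras. This explains the homotopy invariance found in \cite{HS25}, whose proof also rests on the crossed product picture and the Baum-Connes conjecture.
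\end{rmrk}

The pair $(P,G)$ is \emph{quasi-lattice ordered} if $P\cap P^{-1}=\{e\}$ and each non-empty set $Pg\cap Ph$ has the form $Pk$. For actions by automorphisms of $G$, the first part of the next corollary is contained in \cite{CEL13}.

\begin{crlre}\label{KS}
We have the following.
\begin{enumerate}
\item[(1)] Let $G$ be as in Theorem \ref{spectral} and let $(P,G)$ be quasi-lattice ordered. Then $\pi_*:K_*(A)\to K_*(\frt(A,P,\alpha))$ is an isomorphism for every action.
\item[(2)] Let $P$ be a pointed affine semigroup. Then $\pi_*$ is an isomorphism for every action if and only if $P\cong\bbn^n$.
\end{enumerate}
\end{crlre}
\textit{Proof.} In (1), $\clh_P$ is spanned by the functions $1_{Pa}$ with $a\in P$. They are linearly independent: evaluate a non-trivial relation at a point $a$ for which $Pa$ is maximal among the sets that occur. So $\clh_P$ is free on the generator $1_P$, and the spectral sequence collapses. This also gives one direction of (2).

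For the other direction, take $A=c_0(P)$ with $\alpha_a(\delta_b)=\delta_{a+b}$. Then $K_0(A)=\bbz[P]$ and $K_1(A)=0$. Hence $K_0(\frt(A,P,\alpha))=\clh_P$, and $\pi_*(f)=1_P\cdot f$. Write functions on $G$ as formal series, and put $H_F=\sum_{a\in F}w^a$. Since $1_{\{0\}}\in\clh_P$, surjectivity of $\pi_*$ gives a polynomial $f$ with $fH_P=1$.

Let $F_1,\dots,F_s$ be the faces of rank one, let $v_j$ be the primitive lattice vector in $C_{F_j}$, and choose $0\neq a_j\in F_j$. The ring $\bbc[P]$ is a finitely generated graded module over the polynomial ring whose variables act as the $w^{a_j}$. By Hilbert's syzygy theorem, $H_P\prod_j(1-w^{a_j})$ is a polynomial. Thus $f$ divides $\prod_j(1-w^{a_j})$ in $\bbc[G]$. By unique factorisation, $f$ is a unit times $\prod_jf_j(w^{v_j})$, where the $f_j$ are polynomials with $f_j(0)=1$. Comparing constant terms in $fH_P=1$ shows that the unit is $1$.

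Restriction to an extreme ray is multiplicative on series supported in $C$. Therefore $f_j(w^{v_j})H_{F_j}=1$. Let $b_j\in C$ be the generator of $G_{F_j}$. The set $\bbn b_j\setminus F_j$ is finite, so $H_{F_j}=g_j(w^{b_j})/(1-w^{b_j})$ for a polynomial $g_j$ with $g_j(1)=1$. Then $g_j(w^{b_j})$ divides $1-w^{b_j}$, which forces $g_j=1$. We conclude that $H_P=\prod_j(1-w^{b_j})^{-1}$. This says that $P$ is freely generated by $b_1,\dots,b_s$. \hfill $\Box$

\section{Morita equivalence}

By Lemma \ref{moment}, the $T$-space $X_P$ depends only on the lattice $G$, the cone $C$ and the groups $G_F$. We show that this is exactly what $\frt(P)$ remembers up to Morita equivalence. These data determine, and are determined by, the semigroup
\[
P^+:=\bigcup_F\,(G_F\cap C_F^\circ),
\]
which is the \emph{seminormalisation} of $P$ \cite{BG09}. If $P$ is normal, that is, if $P=C\cap G$, then $P^+=P$. The use of characters to recover the group goes back to Douglas \cite{Dou72}. The corresponding problem for semigroup rings was solved by Gubeladze \cite{Gub98}.

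\begin{thm}\label{morita}
Let $P$ and $Q$ be affine semigroups. Then $\frt(P)$ and $\frt(Q)$ are Morita equivalent if and only if $P^+\cong Q^+$. In particular, a normal affine semigroup is determined, among normal affine semigroups, by its Toeplitz algebra.
\end{thm}

We first describe the irreducible representations. By Lemma \ref{series}, $\frb$ has a finite composition series with subquotients $c_0(G/G_F)\rtimes G$. So its irreducible representations are the induced representations $\pi_{F,\chi}$, where $F$ is a face and $\chi\in\widehat{G_F}$. The representation $\pi_{F,\chi}$ acts on $\ell^2(G/G_F)$. The algebra $\clc$ acts through $\sigma_F$, the $U_g$ translate the basis vectors up to scalars, and $U_m$ acts as $\chi(m)$ for $m\in G_F$. The corresponding representation of $\frt(P)$, denoted in the same way, acts on $\ell^2((P+G_F)/G_F)$. For $F=P$ we get the characters, which form the torus $T$.

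\begin{lmma}\label{prim}
The closed points of the primitive ideal space of $\frt(P)$ are the points of $T$. The closure of $\ker\pi_{F,\chi}$ meets $T$ in the coset
\[
Z_{F,\chi}=\{z\in T:z|_{G_F}=\chi\}.
\]
\end{lmma}
\textit{Proof.} If $F\neq P$, then $\pi_{F,\chi}(\frt(P))$ is a unital algebra on an infinite dimensional space which contains the rank one projection $\pi_{F,\chi}(1_F)$. It is not simple, and this proves the first statement.

Let $Z$ be the set of characters which factor through $\pi_{F,\chi}$. It is non-empty, because $\frt(P)$ is unital and so $\ker\pi_{F,\chi}$ lies in a maximal ideal. It is contained in $Z_{F,\chi}$, because $\pi_{F,\chi}(W_a)=\chi(a)$ for $a\in F$. If $z\in G_F^\perp$, the action of $z$ is implemented in $\pi_{F,\chi}$ by the diagonal unitary $g+G_F\mapsto z(g)$. So $Z$ is invariant under $G_F^\perp$, and $Z=Z_{F,\chi}$. \hfill $\Box$

\medskip
\noindent\textit{Proof of Theorem \ref{morita}.} Suppose that the algebras are Morita equivalent. By Lemma \ref{prim}, the homeomorphism of primitive ideal spaces restricts to a homeomorphism $\theta:T\to T'$ of the two tori. It carries the family of cosets $Z_{F,\chi}$ onto the corresponding family for $Q$. We use $\theta^*$ to identify the lattice of $Q$ with $G=H^1(T,\bbz)$.

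The kernel of the restriction map $G\to H^1(Z_{F,\chi},\bbz)$ is $G\cap\bbr F$. So if $\theta(Z_{F,\chi})=Z_{\bar F,\bar\chi}$, then $\bbr F=\bbr\bar F$. In particular, the face $\bar F$ of $Q$ does not depend on $\chi$. Hence $\theta$ descends to a homeomorphism $T/G_F^\perp\to T'/G_{\bar F}^\perp$. The image of $H^1(T/G_F^\perp,\bbz)$ in $G$ is $G_F$, and therefore $G_F=G_{\bar F}$.

It remains to recover the cone. Let $F$ be a face of rank $n-1$. By (\ref{sigma}), $\pi_{F,\chi}$ maps the kernel of $\frt(P)\to C(T)$ onto the compact operators. Thus we have an extension
\[
0\to\clk\to\pi_{F,\chi}(\frt(P))\to C(Z_{F,\chi})\to0,
\]
in which $Z_{F,\chi}$ is a finite union of circles. Its index map gives a homomorphism
\[
\mathrm{ind}_F:G\to H^1(Z_{F,\chi},\bbz)=K^1(Z_{F,\chi})\to\bbz.
\]
For $a\in P$, $\mathrm{ind}_F(a)$ is the Fredholm index of the isometry $\pi_{F,\chi}(W_a)$. It is zero if $a\in F$. It is negative otherwise, since the range is then orthogonal to the basis vector at the coset $G_F$. So $C$ is the intersection of the half spaces $\{\mathrm{ind}_F\leq0\}$. The Morita equivalence passes to the above extensions. On the quotients it is given by $\theta$ and a complex line bundle, and line bundles on circles are trivial. Hence $\mathrm{ind}_F=\mathrm{ind}_{\bar F}$. The cones agree, and $P^+=Q^+$.

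Conversely, suppose that $P$ and $Q$ have the same lattice, the same cone and the same groups $G_F$. Then so does $P+Q$, and we may assume that $P\subset Q$. By Proposition \ref{corner}, it suffices to prove that the algebras $\clc(P)$ and $\clc(Q)$ of Section 3 are equal.

Let $F$ be a face of $P$ and let $\bar F=Q\cap C_F$. By (F3), $\bar F\subset F-c_F$. By (F2) for the semigroup $F$, the set $\bar F$ is a finite union of sets $g+F$ with $g\in G_F$. Taking $F=P$ gives $\clc(Q)\subset\clc(P)$. Moreover $\sigma_F(1_{\bar F})=\sigma_F(1_F)$. So by Lemma \ref{series}, $1_{\bar F}-1_F$ lies in the closed span of the functions $1_{g+F'}$ with $F'\subsetneq F$. By induction on the rank of $F$, we get $1_F\in\clc(Q)$ for every $F$. Hence $\clc(P)\subset\clc(Q)$. \hfill $\Box$

\section{The semigroup of a lattice polytope}

We begin by checking that Corollary \ref{link} agrees with Cuntz's formula.

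\begin{xmpl}\rm
Let $P\subset\bbz^2$ be pointed, with faces $F_1$ and $F_2$ of rank one. The link is the double mapping cylinder of $\widehat{G_{F_1}}\leftarrow T\to\widehat{G_{F_2}}$. The induced map $K_1(T)\to K_1(\widehat{G_{F_1}})\oplus K_1(\widehat{G_{F_2}})$ is the transpose of the inclusion $G_{F_1}\oplus G_{F_2}\to\bbz^2$. The corresponding map on $K_0$ has kernel $\bbz$ and cokernel $\bbz$. The Mayer-Vietoris sequence gives
\[
K_0(\frt(P))\cong\bbz\oplus\bbz^2/(G_{F_1}+G_{F_2}),\qquad K_1(\frt(P))=0,
\]
which is the result of \cite{Cun17}.
\end{xmpl}

Let $\Pi\subset\bbr^d$ be a lattice polytope of dimension $d\geq1$. Assume that it is smooth, which means that the primitive edge vectors at each vertex form a basis of $\bbz^d$. Let
\[
P_\Pi=\bbz^{d+1}\cap\bbr_+(\Pi\times\{1\}).
\]
We recall some facts from \cite{Ful93}. The polytope defines a smooth projective toric variety $V$ with an ample line bundle $\mathcal L$. The complement of the vertex in $X_{P_\Pi}$ is the complement of the zero section in $\mathcal L^{-1}$. The cohomology of $V$ is free and is concentrated in even degrees. The rank of $H^{2j}(V)$ is the number $h_j$ defined by
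\[
\sum_jh_js^j=\sum_\Sigma(s-1)^{\dim\Sigma},
\]
where $\Sigma$ runs over the non-empty faces of $\Pi$, including $\Pi$ itself.

\begin{thm}
Let $h=h_{\lfloor d/2\rfloor}$. Then
\[
K_0(\frt(P_\Pi))\cong K^0(V)/(1-[\mathcal L])K^0(V),\qquad K_1(\frt(P_\Pi))\cong\bbz^{h-1},
\]
and the first group has rank $h$.
\end{thm}
\textit{Proof.} The link is homotopy equivalent to the circle bundle $S$ of $\mathcal L^{-1}$, a closed spin$^c$ manifold of odd dimension. By Corollary \ref{link} and Poincar\'e duality for $S$,
\[
K_0(\frt(P_\Pi))\cong K^0(S),\qquad K_1(\frt(P_\Pi))\oplus\bbz\cong K^1(S).
\]
The group $K^0(V)$ is free and $K^1(V)=0$. By the Gysin sequence, $K^0(S)$ and $K^1(S)$ are the cokernel and the kernel of multiplication by $1-[\mathcal L]$ on $K^0(V)$. They have the same rank, and the kernel is free.

Under the Chern character, $1-[\mathcal L]$ becomes a unit times $c_1(\mathcal L)$. By the hard Lefschetz theorem, the cokernel of multiplication by $c_1(\mathcal L)$ on $H^*(V,\mathbb Q)$ has dimension $\sum_{j\leq d/2}(h_j-h_{j-1})=h$, where $h_{-1}=0$. \hfill $\Box$

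\begin{xmpl}\rm
Let $P$ be the set of vectors in $\bbn^n$ whose coordinate sum is divisible by $k$, with $n\geq2$. Here $V=\mathbb P^{n-1}$ and $\mathcal L=\mathcal O(k)$. Thus
\[
K_0(\frt(P))\cong\bbz[s]/\big((1-s)^n,\,1-s^k\big),\qquad K_1(\frt(P))=0.
\]
For $k=2$, the first group is $\bbz\oplus\bbz/2^{n-1}\bbz$.
\end{xmpl}

\begin{xmpl}\rm
For the cube $[0,1]^d$, we have $V=(\mathbb P^1)^d$ and $h=\binom{d}{\lfloor d/2\rfloor}$. When $d=2$, the semigroup is the commutative semigroup with four generators and the relation $p_1+p_2=p_3+p_4$. Its toric variety is the quadric cone $\xi_1\xi_2=\xi_3\xi_4$, and
\[
K_0(\frt(P))\cong\bbz^2,\qquad K_1(\frt(P))\cong\bbz.
\]
\end{xmpl}

\end{document}
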